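\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amsfonts,amssymb,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\def\cC{\mathcal{C}}
\def\cH{\mathcal{H}}
\def\bD{\mathbb{D}}
\def\bE{\mathbb{E}}
\def\R{\mathbb{R}}
\def\e{\varepsilon}
\def\ba{\mathbf{a}}
\def\bz{\mathbf{z}}
\numberwithin{equation}{section}

\begin{document}

\title{The hyperbolic Anderson model: A short proof of the moment estimates for the Malliavin derivatives}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the hyperbolic Anderson model in dimension $d=1,2$, with a Gaussian noise colored in time and in space. Balan, Nualart, Quer-Sardanyons and Zheng proved that the $L^p$-norm of the $m$th Malliavin derivative of the solution is pointwise comparable with the $m$th kernel of its Wiener chaos expansion.

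We give a short proof of their theorem. It rests on one inequality, which controls the \emph{insertion of a single point} into a product of wave kernels. In the plane, this inequality follows from H\"older's inequality and a Lorentz boost. The proof works under a weaker, purely local hypothesis on the spatial covariance, and the ratio of the resulting upper and lower bounds does not depend on $m$.
\end{abstract}

\section{Introduction}

The Malliavin derivative measures how a functional of a Gaussian noise reacts to a local change of the noise. For a stochastic partial differential equation, one expects a change made at $(s,y)$ to be felt at $(t,x)$ in proportion to the fundamental solution. Moment bounds that make this precise have been a basic input of quantitative central limit theorems for spatial averages since the work \cite{HNV20} of Huang, Nualart and Viitasaari. They are also used to prove the existence of densities.

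This article concerns such bounds for the \emph{hyperbolic Anderson model}
\begin{equation}\label{wave}
\frac{\partial^2u}{\partial t^2}=\Delta u+u\dot W,\qquad u(0,\bullet)=1,\qquad \frac{\partial u}{\partial t}(0,\bullet)=0,
\end{equation}
on $E:=\R_+\times\R^d$, $d\in\{1,2\}$. The centered Gaussian noise $\dot W$ has covariance $\gamma_0(t-s)\gamma(x-y)$. Throughout, we assume:
\begin{itemize}
\item[(i)] $\gamma_0:\R\to[0,\infty]$ is a non-negative definite, locally integrable function;
\item[(ii)] $\gamma$ is a non-negative, non-negative definite measure on $\R^d$, and its spectral measure $\mu$ fulfills Dalang's condition $\int_{\R^d}(1+|\xi|^2)^{-1}\mu(d\xi)<\infty$.
\end{itemize}
We realize the noise as an isonormal process $W$ over a Hilbert space $\cH$, which is recalled in Section \ref{sec21}.

The fundamental solution of the wave equation is a function on $\R^{1+d}$. It vanishes outside the open cone $\cC=\{(s,y):|y|<s\}$, and for $(s,y)\in\cC$ it equals
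\[
G(s,y)=G_s(y)=\frac12\quad(d=1),\qquad\qquad G(s,y)=G_s(y)=\frac{1}{2\pi\sqrt{s^2-|y|^2}}\quad(d=2).
\]
Equation \eqref{wave} is understood in the mild Skorokhod sense. Balan and Song \cite[Section 5]{BS17} showed that it has a unique solution, given by the Wiener chaos expansion
\begin{equation}\label{WCE}
u(t,x)=1+\sum_{n\ge1}I_n\big(\widetilde f_{t,x,n}\big),\qquad
f_{t,x,n}(z_1,\dots,z_n)=\prod_{j=1}^nG(z_{j-1}-z_j).
\end{equation}
Here $z_0=(t,x)$, $z_1,\dots,z_n\in E$, and $\widetilde f_{t,x,n}$ is the symmetrization of $f_{t,x,n}$. This expansion is the only fact about the equation that we use.

In dimension two we impose one more hypothesis:
\[
\textbf{(H)}\qquad \gamma\text{ has a density, also denoted by $\gamma$, in }L^\ell_{\rm loc}(\R^2)\text{ for some }\ell\in(1,\infty).
\]

\begin{remark}\label{remH}{\rm
Hypothesis (H1) of \cite{BNQZ} asks for one of the following:
\begin{itemize}
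\item[(a)] $\gamma\in L^\ell(\R^2)$ with $\ell\in(1,\infty)$;
\item[(b)] $\gamma(y)=|y|^{-\beta}$ with $\beta\in(0,2)$;
\item[(c)] $\gamma(y_1,y_2)=\gamma_1(y_1)\gamma_2(y_2)$, where each $\gamma_i$ either lies in $L^{\ell_i}(\R)$ with $\ell_i\in(1,\infty)$, or equals $|y_i|^{-\beta_i}$ with $\beta_i\in(0,1)$.
\end{itemize}
Each case implies \textbf{(H)}. In (b), take $\ell<2/\beta$. In (c), both factors lie in $L^\ell_{\rm loc}(\R)$ when $\ell$ is close to $1$, and Fubini's theorem applies.}
\end{remark}

\noindent\textbf{Notation.} We write $\|\cdot\|_p$ for the norm of $L^p(\Omega)$, $B_r=\{y\in\R^d:|y|\le r\}$ and $\Gamma_t=\int_{-t}^t\gamma_0(s)ds$. Points of space-time are denoted by $a=(s,y)$, $a'=(s',y')$ or $z_j=(s_j,y_j)$, and tuples of points by $\ba$ or $\bz$. We put
\begin{equation}\label{kappa}
\kappa_t=\begin{cases}
\frac14\,t^2\,\Gamma_t\,\gamma(B_{2t})&\text{if }d=1,\\[3pt]
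C_\ell\,t^{3-2/\ell}\,\Gamma_t\,\|\gamma\|_{L^\ell(B_{2t})}&\text{if }d=2,
\end{cases}
\end{equation}
where $C_\ell$ depends only on $\ell$ and is specified in Section \ref{sec31}. Note that $\kappa_t$ is finite and non-decreasing in $t$.

\begin{theorem}\label{MR}
Let $d\in\{1,2\}$, and assume \textbf{\rm\bf(H)} if $d=2$. For every $(t,x)\in E$, we have $u(t,x)\in\bD^\infty$. For every $m\ge1$, the derivative $D^mu(t,x)$ is a random symmetric function $\bz\in E^m\mapsto D^m_\bz u(t,x)$. It has a jointly measurable version such that, for all $p\in[2,\infty)$ and all $\bz\in E^m$,
\begin{equation}\label{goal}
m!\,\widetilde f_{t,x,m}(\bz)\ \le\ \big\|D^m_\bz u(t,x)\big\|_p\ \le\ e^{(p-1)\kappa_t/2}\;m!\,\widetilde f_{t,x,m}(\bz).
\end{equation}
\end{theorem}

By Remark \ref{remH}, this contains Theorem 1.3 of Balan, Nualart, Quer-Sardanyons and Zheng \cite{BNQZ}, where the upper bound is stated under (H1) with a constant depending on $(p,t,\gamma_0,\gamma,m)$. Those authors apply their theorem to central limit theorems for spatial averages and to the absolute continuity of the law of $u(t,x)$. We do not revisit these applications.

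Let us recall how such estimates have been obtained. For a noise that is white in time, the first derivative was bounded in \cite{DNZ20} for $d=1$ and in \cite{BNZ21,NZ22} for $d=2$. The planar case is the hard one, since $G$ blows up along the boundary of $\cC$ and is not square integrable. Bola\~nos Guerrero, Nualart and Zheng \cite{BNZ21} deal with this through a pointwise analysis, in several regimes, of the convolution $G_t^{2q}*G_s^{2q}$ at fixed times.

The proof in \cite{BNQZ} builds on that analysis. It splits the $n$th chaos kernel into $\binom nm$ pieces, passes to a noise that is white in time, and factors each piece by independence. It then embeds $L^{2q}$ into the spatial Hilbert space in each case of (H1), estimates chains of length $2$, $3$, $4$ and at least $5$ separately, and sums over the pieces. Balan and Yuan \cite{BY22} use a similar decomposition for a time-independent noise. Recently, Balan and Stephenson \cite{BSt26} bounded the first derivative for an equation with drift and a noise that is white in time, by a recursion for the supremum of the ratio of its moments to $G$.

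Our strategy is to estimate no long chain at all. Put $g(\bz)=m!\,\widetilde f_{t,x,m}(\bz)$ for $\bz\in E^m$. We show that
\begin{equation}\label{idea}
\big\|g(\bz,\bullet)\big\|_\cH^2\le\kappa_t\,g(\bz)^2,
\end{equation}
with \emph{the same constant for every $m$}. This uniformity holds because a new point alters only one link of the product $g(\bz)$, and the time lengths of the links add up to $t$. Since the covariance is non-negative, \eqref{idea} can be iterated. The $n$th chaos of $D^m_\bz u(t,x)$ then has second moment at most $\kappa_t^n\,g(\bz)^2/n!$, and \eqref{goal} follows. To prove \eqref{idea} in the plane, we use an integral over space \emph{and} time, whose dependence on the endpoints of the link is determined by Lorentz invariance.

Several ingredients are borrowed. The use of the chaos expansion and of hypercontractivity follows \cite{BNQZ}, where the case $m=1$ of \eqref{idea} is noted as a by-product of the proof (see Section 3.6 there). The Lorentz invariance argument in Lemma \ref{lem:link} is the classical one behind M.~Riesz's composition formula for powers of the Lorentz distance \cite{Riesz49}. Lemma \ref{lem:schur} is a form of Schur's test. Controlling a perturbation series by a bound on its first term that is superadditive in time is a known method for Schr\"odinger perturbations; see Bogdan, Jakubowski and Sydor \cite{BJS12}.

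Section \ref{sec2} recalls standard facts of Malliavin calculus and proves two elementary inequalities. Theorem \ref{MR} is proved in Section \ref{sec3}.

\section{Preliminary results}\label{sec2}

\subsection{Basic Malliavin calculus}\label{sec21}

Consider the non-negative measure
\[
\nu(da,da')=\gamma_0(s-s')\gamma(y-y')\,da\,da'\qquad\text{on }E\times E.
\]
If $\gamma$ has no density, $\gamma(y-y')dydy'$ stands for the image of $dy\,\gamma(dw)$ under $(y,w)\mapsto(y,y-w)$. The measure $\nu$ is symmetric, because $\gamma_0$ and $\gamma$ are even. The space $\cH$ is the completion of $C_c^\infty(E)$ for the inner product $\int\phi(a)\psi(a')\nu(da,da')$.

Let $|\cH^{\otimes n}|$ be the set of Borel functions $h:E^n\to\R$ with $\int|h(\ba)h(\ba')|\,d\nu^{\otimes n}<\infty$. As usual, such functions are regarded as elements of $\cH^{\otimes n}$, and their inner product is the absolutely convergent integral\footnote{For functions vanishing outside a fixed bounded set, the integral in \eqref{inner} is at most a constant times the product of the $L^2$-norms, since $\gamma_0$ and $\gamma$ are locally finite. So \eqref{inner} extends from linear combinations of tensor products of test functions to bounded functions with bounded support. The general case follows by truncation.}
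\begin{equation}\label{inner}
\langle h,k\rangle_{\cH^{\otimes n}}=\int h(\ba)k(\ba')\prod_{i=1}^n\nu(da_i,da_i').
\end{equation}
A \emph{test tensor} is a tensor product of functions in $C_c^\infty(E)$.

We take the $\sigma$-algebra on $\Omega$ to be generated by $W$, so $L^2(\Omega)$ is separable. The space $\bD^{m,p}$ is the closure of the smooth cylindrical functionals for the norm $\sum_{k=0}^m\|D^kF\|_{L^p(\Omega;\cH^{\otimes k})}$, and $\bD^\infty=\bigcap_{m,p}\bD^{m,p}$. The following facts hold for any isonormal process; see \cite[Sections 2.7 and 2.8]{NP12}.

\medskip\noindent\emph{Multiple integrals.} Integrals $I_n$ of different orders are orthogonal, and $I_0$ is the identity on constants. For symmetric $h\in\cH^{\otimes n}$ and any $\psi\in\cH^{\otimes n}$,
\begin{equation}\label{iso}
\bE[I_n(h)I_n(\psi)]=n!\,\langle h,\psi\rangle_{\cH^{\otimes n}}.
\end{equation}
The variables $I_n(\psi)$, with $n\ge0$ and $\psi$ a test tensor, span a dense subspace of $L^2(\Omega)$.

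\medskip\noindent\emph{Derivatives.} For symmetric $h$, we have $I_n(h)\in\bD^\infty$ and
\begin{equation}\label{DI}
D^mI_n(h)=\frac{n!}{(n-m)!}\,I_{n-m}(h)\quad\text{for }m\le n,
\end{equation}
where $m$ arguments of $h$ are left free. The derivatives of order $m>n$ vanish.

\medskip\noindent\emph{Hypercontractivity.} If $F_n$ belongs to the $n$th chaos and $p\in[2,\infty)$, Nelson's inequality reads
\begin{equation}\label{hyper}
\Big\|\sum_{n\ge0}F_n\Big\|_p^2\le\sum_{n\ge0}(p-1)^n\|F_n\|_2^2.
\end{equation}
The series on the left converges in $L^p(\Omega)$ when the right side is finite. The same holds for Hilbert-valued $F_n$: apply \eqref{hyper} to each coordinate and use the triangle inequality in $L^{p/2}(\Omega)$.

\subsection{Inequalities}\label{sec22}

In this subsection $d=2$. The first lemma bounds the norm of $\cH$ by two Lebesgue integrals.

\begin{lemma}\label{lem:schur}
Assume \textbf{\rm\bf(H)} and put $\e=\frac12(1-\frac1\ell)$. If a Borel function $h:E\to[0,\infty)$ vanishes outside $[0,t]\times(x+B_t)$, then
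\[
\int h(a)h(a')\,\nu(da,da')\le\Gamma_t\,\|\gamma\|_{L^\ell(B_{2t})}\Big(\sup_{s}\int_{\R^2}h(s,y)^{1/2}dy\Big)^{2\e}\int_Eh(a)^{2-\e}da.
\]
\end{lemma}

\begin{proof}
The product $h(a)h(a')$ is the geometric mean of $h(a)^{2-\e}h(a')^\e$ and $h(a)^\e h(a')^{2-\e}$, so it is at most their average. By the symmetry of $\nu$, the left side is therefore at most
\[
\int_Eda\,h(a)^{2-\e}\int_0^tds'\,\gamma_0(s-s')\int_{x+B_t}h(s',y')^\e\,\gamma(y-y')\,dy'.
\]
Where $h(a)\ne0$, we have $|s-s'|\le t$ and $|y-y'|\le2t$. Since $2\e+1/\ell=1$, H\"older's inequality bounds the $dy'$-integral by $\big(\int h(s',y')^{1/2}dy'\big)^{2\e}\|\gamma\|_{L^\ell(B_{2t})}$. The integral of $\gamma_0$ is at most $\Gamma_t$.
\end{proof}

The second lemma estimates these two integrals for a single link. For $\tau\ge0$ and $v\in\cC$, define functions of $a=(s,y)\in\R^3$ by
\[
G^{[\tau]}(a)=G(a)\mathbf 1_{\{s\le\tau\}},\qquad b_v(a)=\frac{G(v-a)\,G(a)}{G(v)}.
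\]

\begin{lemma}\label{lem:link}
For each $q\in(1,2)$ there is a finite constant $c_q$ with the following property. If $h=G^{[\tau]}$, or if $h=b_v$ with $v=(\tau,w)\in\cC$, then
\[
\sup_s\int_{\R^2}h(s,y)^{1/2}dy\le2\tau^{3/2}\qquad\text{and}\qquad\int_{\R^3}h(a)^qda\le c_q\,\tau^{3-q}.
\]
\end{lemma}

\begin{proof}
Polar coordinates give
\[
\int_{\R^2}G_s(y)^\theta dy=\frac{(2\pi)^{1-\theta}}{2-\theta}\,s^{2-\theta}\qquad(s>0,\ 0<\theta<2).
\]
The choices $\theta=1/2$ and $\theta=q$ settle the case $h=G^{[\tau]}$.

Now let $h=b_v$, which vanishes unless $0<s<\tau$. We have $G(v)\ge1/(2\pi\tau)$. The Cauchy--Schwarz inequality and the case $\theta=1$ above yield
\[
\int_{\R^2}b_v(s,y)^{1/2}dy\le\sqrt{2\pi\tau}\,\sqrt{(\tau-s)s}\le2\tau^{3/2}.
\]

For the second bound, rotate the plane so that $v=(\tau,r,0)$ with $0\le r<\tau$. Put $\lambda=\sqrt{\tau^2-r^2}$ and $e=(1,0,0)$. The linear map
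\[
M(s,y_1,y_2)=(\tau s+ry_1,\ rs+\tau y_1,\ \lambda y_2)
\]
is $\lambda$ times a Lorentz boost. It multiplies $s^2-|y|^2$ by $\lambda^2$, and it preserves the sign of $s$ where this form is positive. Hence $G(Ma)=G(a)/\lambda$ for all $a\in\R^3$. Since $Me=v$, we get $b_v(Ma)=b_e(a)/\lambda$. As $\det M=\lambda^3$,
\[
\int_{\R^3}b_v^q=\lambda^{3-q}\int_{\R^3}b_e^q\le\tau^{3-q}\int_{\R^3}b_e^q.
\]
It remains to see that the last integral is finite. In the variables $\alpha_\pm=s\pm|y|$, the function $b_e$ vanishes outside $\{0<\alpha_-\le\alpha_+<1\}$, and on this set
\[
b_e=\frac1{2\pi}\big[\alpha_+(1-\alpha_+)\,\alpha_-(1-\alpha_-)\big]^{-1/2}.
\]
After the angle is integrated out, the volume element is $\pi|y|\,d\alpha_+d\alpha_-$, with $|y|\le1$. Thus
\[
\int_{\R^3}b_e^q\le\frac{\pi}{(2\pi)^q}\Big(\int_0^1[\alpha(1-\alpha)]^{-q/2}d\alpha\Big)^2<\infty.\qedhere
\]
\end{proof}

\section{$L^p$ estimates for Malliavin derivatives}\label{sec3}

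We now prove Theorem \ref{MR}. Fix $z_0=(s_0,y_0)=(t,x)$ with $t>0$; the case $t=0$ is trivial. Put $g_0=1$ and $g_m=m!\,\widetilde f_{t,x,m}$, and omit the index when the arguments are displayed. Then \eqref{WCE} reads
\begin{equation}\label{WCE2}
u(t,x)=\sum_{n\ge0}\frac1{n!}I_n(g_n).
\end{equation}

Write $a\succ a'$ if $a-a'\in\cC$. This relation is transitive, by the triangle inequality. The function $g_m$ is the sum of $f_{t,x,m}$ over all orderings of its arguments, and only an ordering by strictly decreasing times can contribute. So $g(\bz)>0$ exactly when the points of $\bz$ can be labeled to form a \emph{chain} $z_0\succ z_1\succ\dots\succ z_m$, and in that case $g(\bz)=\prod_{j=1}^mG(z_{j-1}-z_j)$.

\subsection{Step 1: Insertion of one point}\label{sec31}

\begin{proposition}\label{prop:one}
For every $m\ge0$ and every $\bz\in E^m$, the function $g(\bz,\bullet)$ belongs to $|\cH|$, and $\|g(\bz,\bullet)\|_\cH^2\le\kappa_t\,g(\bz)^2$.
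\end{proposition}

\begin{proof}
Removing a point from a chain leaves a chain. So if $g(\bz)=0$, then $g(\bz,\bullet)\equiv0$ and there is nothing to prove. Otherwise we may assume $z_0\succ z_1\succ\dots\succ z_m$. A new point $a\in E$ either splits one link of this chain or is attached at its end. Therefore $g(\bz,a)=g(\bz)\rho(a)$, where
\begin{equation}\label{rho}
\rho(a)=\sum_{j=1}^m\frac{G(z_{j-1}-a)\,G(a-z_j)}{G(z_{j-1}-z_j)}+G(z_m-a).
\end{equation}
The $j$th term lives in the strip $s_j<s<s_{j-1}$, and the last term in the strip $0\le s<s_m$. These $m+1$ strips are disjoint, and their widths $\tau_1,\dots,\tau_{m+1}$ add up to $t$. Moreover, $\rho$ vanishes outside the set
\[
T=\{a\in E:z_0\succ a\}\subset[0,t]\times(x+B_t).
\]
We must show that $\int\rho(a)\rho(a')\nu(da,da')\le\kappa_t$.

If $d=1$, each term of \eqref{rho} takes only the values $0$ and $\frac12$. Hence $\rho\le\frac12\mathbf 1_T$. The triangle $T$ has area $t^2$, so the integral is at most $\frac14\nu(T\times T)\le\frac14t^2\,\Gamma_t\,\gamma(B_{2t})=\kappa_t$.

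If $d=2$, the $j$th term of \eqref{rho} is $b_{z_{j-1}-z_j}(a-z_j)$, and the last term is $G^{[s_m]}(z_m-a)$. Let $\e=\frac12(1-\frac1\ell)$, and apply Lemma \ref{lem:link} with $q=2-\e$ in each strip. This gives
\[
\sup_s\int_{\R^2}\rho(s,y)^{1/2}dy\le2t^{3/2},\qquad
\int_E\rho(a)^{2-\e}da\le c_{2-\e}\sum_{j=1}^{m+1}\tau_j^{1+\e}\le c_{2-\e}\,t^{1+\e}.
\]
By Lemma \ref{lem:schur}, the integral is at most $4^\e c_{2-\e}\,t^{1+4\e}\,\Gamma_t\,\|\gamma\|_{L^\ell(B_{2t})}$. Since $1+4\e=3-2/\ell$, this is $\kappa_t$ with $C_\ell:=4^\e c_{2-\e}$.
\end{proof}

\subsection{Step 2: Summation of the chaos series}\label{sec32}

Let $\bz,\bz'$ be any two tuples of points. By Proposition \ref{prop:one} and the Cauchy--Schwarz inequality in $\cH$,
\[
\int g(\bz,a)\,g(\bz',a')\,\nu(da,da')\le\kappa_t\,g(\bz)\,g(\bz').
\]
Using this bound $n$ times, we integrate out the pairs $(a_n,a_n'),\dots,(a_1,a_1')$ in turn. Tonelli's theorem allows this, as everything is non-negative. We obtain, for all $m,n\ge0$ and $\bz\in E^m$,
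\begin{equation}\label{npoints}
\big\|g_{m+n}(\bz,\bullet)\big\|^2_{\cH^{\otimes n}}=\int g(\bz,\ba)\,g(\bz,\ba')\prod_{i=1}^n\nu(da_i,da_i')\le\kappa_t^n\,g(\bz)^2.
\end{equation}
In particular, $g_{m+n}(\bz,\bullet)\in|\cH^{\otimes n}|$.

Fix $m\ge1$, and for $\bz\in E^m$ put
\[
Y(\bz)=\sum_{n\ge0}\frac1{n!}I_n\big(g_{m+n}(\bz,\bullet)\big).
\]
By \eqref{iso} and \eqref{npoints}, the $n$th term has second moment at most $\kappa_t^n\,g(\bz)^2/n!$. By \eqref{hyper}, the series converges in $L^p(\Omega)$ for every $p\in[2,\infty)$, and
\begin{equation}\label{Ybound}
g(\bz)^2=\big(\bE[Y(\bz)]\big)^2\le\|Y(\bz)\|_p^2\le\sum_{n\ge0}\frac{(p-1)^n\kappa_t^n}{n!}\,g(\bz)^2=e^{(p-1)\kappa_t}g(\bz)^2.
\end{equation}
This is \eqref{goal} for $Y$. The remaining two steps are routine verifications that $Y$ represents $D^mu(t,x)$.

\subsection{Step 3: The solution belongs to $\bD^\infty$}\label{sec33}

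Let $F_n=I_n(g_n)/n!$. The case $m=0$ of \eqref{npoints} gives $\|F_n\|_2^2\le\kappa_t^n/n!$. By \eqref{iso}, \eqref{DI} and the Hilbert-valued form of \eqref{hyper}, for $n\ge1$, $k\ge0$ and $p\in[2,\infty)$,
\[
\|D^kF_n\|^2_{L^p(\Omega;\cH^{\otimes k})}\le(p-1)^n\,n^k\,\frac{\kappa_t^n}{n!}.
\]
The square roots of these bounds are summable in $n$. So \eqref{WCE2} converges in every $\bD^{k,p}$, and $u(t,x)\in\bD^\infty$.

We may therefore differentiate \eqref{WCE2} term by term. By \eqref{DI} and \eqref{iso}, for test tensors $\phi\in\cH^{\otimes m}$ and $\psi\in\cH^{\otimes n}$,
\begin{equation}\label{dual}
\bE\big[\langle D^mu(t,x),\phi\rangle_{\cH^{\otimes m}}\,I_n(\psi)\big]=\langle g_{m+n},\phi\otimes\psi\rangle_{\cH^{\otimes(m+n)}}.
\end{equation}

\subsection{Step 4: A measurable version of the derivative}\label{sec34}

For a test tensor $\psi$ of order $n$, \eqref{iso} gives
\begin{equation}\label{Ypair}
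\bE[Y(\bz)I_n(\psi)]=\big\langle g_{m+n}(\bz,\bullet),\psi\big\rangle_{\cH^{\otimes n}}.
\end{equation}
By \eqref{inner}, this is a symmetric Borel function of $\bz$. Let $(\zeta_k)$ be an orthonormal basis of $L^2(\Omega)$. By density, each coefficient $\eta_k(\bz)=\bE[Y(\bz)\zeta_k]$ is symmetric and Borel as well.

Let $N_j(\bz)$ be the least $N$ such that $\sum_{k>N}\eta_k(\bz)^2\le4^{-j}$. The sums $\sum_{k\le N_j(\bz)}\eta_k(\bz)\zeta_k(\omega)$ are jointly measurable in $(\omega,\bz)$ and symmetric in $\bz$. They are within $2^{-j}$ of $Y(\bz)$ in $L^2(\Omega)$, so for each $\bz$ they converge to $Y(\bz)$ almost surely as $j\to\infty$. Their limit, set equal to $0$ where it does not exist in $\R$, is a jointly measurable and symmetric version of $Y$. We work with this version.

By \eqref{Ybound} with $p=2$, and by \eqref{npoints},
\[
\bE\int|Y(\bz)\,Y(\bz')|\,d\nu^{\otimes m}\le e^{\kappa_t}\|g_m\|^2_{\cH^{\otimes m}}\le e^{\kappa_t}\kappa_t^m.
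\]
Thus $Y\in|\cH^{\otimes m}|$ almost surely, and $Y\in L^2(\Omega;\cH^{\otimes m})$. For test tensors $\phi$ and $\psi$, Fubini's theorem and \eqref{Ypair} give
\begin{align*}
\bE\big[\langle Y,\phi\rangle_{\cH^{\otimes m}}\,I_n(\psi)\big]
&=\int\big\langle g_{m+n}(\bz,\bullet),\psi\big\rangle_{\cH^{\otimes n}}\,\phi(\bz')\,d\nu^{\otimes m}\\
&=\langle g_{m+n},\phi\otimes\psi\rangle_{\cH^{\otimes(m+n)}}.
\end{align*}
The integrals converge absolutely, by \eqref{Ybound} and because $g_k\in|\cH^{\otimes k}|$ for every $k$.

The result agrees with \eqref{dual}, and the elements $I_n(\psi)\phi$ span a dense subspace of $L^2(\Omega;\cH^{\otimes m})$. Hence $D^mu(t,x)=Y$. Together with \eqref{Ybound}, this proves Theorem \ref{MR}.\qed

\begin{thebibliography}{99}

\bibitem{BNQZ}
Balan, R. M., Nualart, D., Quer-Sardanyons, L. and Zheng, G. (2022): The hyperbolic Anderson model: Moment estimates of the Malliavin derivatives and applications. \emph{Stoch. Partial Differ. Equ. Anal. Comput.} \textbf{10}, 757--827. arXiv:2101.10957

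\bibitem{BS17}
Balan, R. M. and Song, J. (2017): Hyperbolic Anderson model with space-time homogeneous Gaussian noise. \emph{ALEA Lat. Am. J. Probab. Math. Stat.} \textbf{14}, 799--849.

\bibitem{BSt26}
Balan, R. M. and Stephenson, W. D. (2026): Gaussian fluctuations for the stochastic wave equation with drift. arXiv:2609.21258

\bibitem{BY22}
Balan, R. M. and Yuan, W. (2022): Spatial integral of the solution to hyperbolic Anderson model with time-independent noise. arXiv:2201.02319

\bibitem{BJS12}
Bogdan, K., Jakubowski, T. and Sydor, S. (2012): Estimates of perturbation series for kernels. \emph{J. Evol. Equ.} \textbf{12}, 973--984. arXiv:1201.4538

\bibitem{BNZ21}
Bola\~nos Guerrero, R., Nualart, D. and Zheng, G. (2021): Averaging 2D stochastic wave equation. \emph{Electron. J. Probab.} \textbf{26}, no. 102, 1--32.

\bibitem{DNZ20}
Delgado-Vences, F., Nualart, D. and Zheng, G. (2020): A central limit theorem for the stochastic wave equation with fractional noise. \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} \textbf{56}, 3020--3042.

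\bibitem{HNV20}
Huang, J., Nualart, D. and Viitasaari, L. (2020): A central limit theorem for the stochastic heat equation. \emph{Stochastic Process. Appl.} \textbf{130}, 7170--7184.

\bibitem{NP12}
Nourdin, I. and Peccati, G. (2012): \emph{Normal Approximations with Malliavin Calculus: From Stein's Method to Universality.} Cambridge Tracts in Mathematics \textbf{192}, Cambridge University Press.

\bibitem{NZ22}
Nualart, D. and Zheng, G. (2022): Central limit theorems for stochastic wave equations in dimensions one and two. \emph{Stoch. Partial Differ. Equ. Anal. Comput.} \textbf{10}, 392--418. arXiv:2005.13587

\bibitem{Riesz49}
Riesz, M. (1949): L'int\'egrale de Riemann-Liouville et le probl\`eme de Cauchy. \emph{Acta Math.} \textbf{81}, 1--222.

\end{thebibliography}
\end{document}
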